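\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Degeneracy of graphs with a forbidden minor and bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs with no $K_t$ minor can have minimum degree of order $t\sqrt{\log t}$, so degeneracy cannot be used to colour them with $O(t)$ colours. We show that this obstruction requires large VC-dimension: every graph of VC-dimension at most $d$ with no $K_t$ minor is $O(dt)$-degenerate. It follows that in a hereditary class of bounded clique number, degeneracy is at most linear in the order of the largest complete minor if and only if the class omits some bipartite graph. The dependence on $t$ is optimal, and the factor $d$ cannot be replaced by $o(\sqrt d)$.
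\end{abstract}

\maketitle

\section{Introduction}

Hadwiger~\cite{Had} conjectured in 1943 that graphs with no $K_t$ minor are $(t-1)$-colourable.\footnote{Graphs are finite and simple. A graph $H$ is a \emph{minor} of $G$ if it can be obtained, up to isomorphism, by contracting edges in a subgraph of $G$. A graph is \emph{$k$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $k$. A class of graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs.} The conjecture was recently disproved by OpenAI~\cite{OAI1}, but it is correct up to a constant factor. This was proved by Norin and Steiner~\cite{NS} and extended to list colouring by OpenAI~\cite{OAI2}; see also Gu and Xu~\cite{GX} and Postle and Wood~\cite{PW}.

The simplest way to colour a graph is by degeneracy. It also gives the strongest conclusion: a $k$-degenerate graph has chromatic number, list chromatic number, DP-chromatic number~\cite{DvP} and Alon--Tarsi number at most $k+1$. Kostochka~\cite{Kos} and Thomason~\cite{Tho} proved that graphs with no $K_t$ minor are $O(t\sqrt{\log t})$-degenerate, and random graphs show that this is tight. So the linear bounds above cannot come from degeneracy. To our knowledge, no linear bound is known for DP-colouring.

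One can ask what has to be assumed for degeneracy to suffice. One option is to restrict the forbidden minor. Addressing a question of Seymour, Norin and Turcotte~\cite{NT} showed that graphs with no $H$ minor are $(|V(H)|-2)$-degenerate whenever $H$ is a sufficiently large bipartite graph of bounded degree from a class with strongly sublinear separators. Liu and Yoo~\cite{LY} obtained the same conclusion for many apex-outerplanar graphs $H$. In this paper we keep the forbidden minor complete and restrict the graph to be coloured.

\begin{que}\label{que:main}
For which hereditary classes $\mc G$ does there exist $C$ such that, for every $t$, every graph in $\mc G$ with no $K_t$ minor is $Ct$-degenerate?
\end{que}

We call such a class \emph{linearly degenerate}. Results of K\"uhn and Osthus~\cite{KO} and of Krivelevich and Sudakov~\cite{KS} show that, for fixed $s$, the graphs with no $K_{s,s}$ subgraph form a linearly degenerate class. Indeed, their degeneracy is $o(t)$. The class of all bipartite graphs is not linearly degenerate.

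Our main result is that every class of bounded VC-dimension is linearly degenerate. Besides graphs with no $K_{s,s}$ subgraph, this covers many classes of dense graphs. Examples are semi-algebraic graphs of bounded complexity, every proper hereditary class of bipartite graphs, and every hereditary class with $2^{o(n^2)}$ labelled graphs on $n$ vertices.

We need a few definitions to state it. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For a graph $G$, we denote by $\v(G)$, $\e(G)$ and $\delta(G)$ its number of vertices, number of edges and minimum degree. The \emph{density} of a non-null graph $G$ is $\rho(G)=\e(G)/\v(G)$. We write $N(v)$ for the set of neighbours of a vertex $v$, and $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. A set $X\subseteq V(G)$ is \emph{shattered} if each of its subsets equals $N(v)\cap X$ for some $v\in V(G)$. The \emph{VC-dimension} of $G$ is the largest size of a shattered set. It does not increase when we pass to an induced subgraph.

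\begin{thm}\label{thm:main}
There exists $C=C_{\ref{thm:main}}$ such that the following holds for all $d,t\in\N$. If $G$ is a non-null graph of VC-dimension at most $d$ and $\rho(G)\ge Cdt$, then $K_t$ is a minor of $G$.
\end{thm}

Thus graphs of VC-dimension at most $d$ with no $K_t$ minor are $2Cdt$-degenerate, and their DP-chromatic and Alon--Tarsi numbers are $O(dt)$. This improves on the Kostochka--Thomason bound whenever $d=o(\sqrt{\log t})$. It also answers Question~\ref{que:main} for all classes of bounded clique number. Recall that a graph is \emph{co-bipartite} if its vertex set is the union of two cliques, and \emph{split} if its vertex set is the union of a clique and an independent set.

\begin{cor}\label{cor:classes}
Let $\mc G$ be a hereditary class of graphs.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\mc G$ omits some bipartite graph, some co-bipartite graph and some split graph, then $\mc G$ is linearly degenerate.
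\item If $\mc G$ has bounded clique number, then $\mc G$ is linearly degenerate if and only if it omits some bipartite graph.
\end{enumerate}
\end{cor}

Two problems remain unresolved. We do not answer Question~\ref{que:main} for all classes of unbounded clique number. We also do not determine the optimal dependence on $d$ in Theorem~\ref{thm:main}, which lies between $\sqrt d$ and $d$. Both are discussed in Section~\ref{sec:tight}.

In Section~\ref{sec:outline} we collect our tools and derive Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} from three lemmas. These are proved in Sections~\ref{sec:exp}--\ref{sec:minor}.

\section{Proof outline}\label{sec:outline}

\subsection{Tools}

\subsubsection*{Models}
A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. A \emph{model} of $K_t$ in $G$ consists of $t$ pairwise disjoint connected sets, called \emph{branch sets}, with an edge between every two of them. A graph has a $K_t$ minor if and only if it contains a model of $K_t$.

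\subsubsection*{Density}
The usual proofs of the Kostochka--Thomason theorem start by passing to a minor whose minimum degree is linear in its order. We cannot do this, because contraction can increase the VC-dimension arbitrarily: every graph is a minor of a graph of girth at least five, and such graphs have VC-dimension at most two. We therefore work only with induced subgraphs. A theorem of Delcourt and Postle gives a first bound on the number of vertices.

\begin{thm}[\cite{DP}]\label{thm:DP}
There exists $C=C_{\ref{thm:DP}}\ge1$ such that the following holds for all integers $k\ge t\ge3$. Every graph $G$ with $\rho(G)\ge Ck$ and no $K_t$ minor has a non-null $k$-connected subgraph with at most $C^2t\log^4t$ vertices.
\end{thm}

\subsubsection*{VC-dimension}
We use two standard results, stated here for neighbourhoods in a graph. The first is Haussler's packing lemma.

\begin{thm}[\cite{Hau}]\label{thm:packing}
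Let $d\in\N$, let $G$ be an $n$-vertex graph of VC-dimension at most $d$, and let $1\le a\le n$. If $A\subseteq V(G)$ and $|N(u)\mathbin{\triangle}N(v)|\ge a$ for all distinct $u,v\in A$, then $|A|\le e(d+1)(2en/a)^d$.
\end{thm}

The second is the case $\varepsilon=1/2$ of the $\varepsilon$-net theorem of Haussler and Welzl, with the bound of Blumer, Ehrenfeucht, Haussler and Warmuth.

\begin{thm}[\cite{BEHW,HW}]\label{thm:net}
There exists $C_0\in\N$ such that the following holds for every $d\in\N$. If $G$ has VC-dimension at most $d$ and $Y\subseteq V(G)$ is non-empty, then there exists $R\subseteq Y$ with $|R|\le C_0d$ such that every vertex with at least $|Y|/2$ neighbours in $Y$ has a neighbour in $R$.
\end{thm}

\subsubsection*{Expansion}
Let $k\in\N$ and let $G$ be a graph with $n\ge k$ vertices. Whenever $G$ and $k$ are given, we write
\[
L=\frac nk,\qquad \lambda=\log_2(L+2),\qquad \eta=\frac1{12\lambda^2}.
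\]
We say that $G$ is a \emph{$k$-expander} if $\delta(G)\ge k/2$ and $|N(X)|\ge\eta|X|$ for every $X\subseteq V(G)$ with $|X|\le 3n/5$. The next lemma is a variant of the sublinear expander lemmas of Koml\'os and Szemer\'edi~\cite{KSz} and of Shapira and Sudakov~\cite{SS}. We prove it in Section~\ref{sec:exp}.

\begin{lem}\label{lem:expander}
For every $k\in\N$, every non-null graph of density at least $k$ has an induced subgraph that is a $k$-expander.
\end{lem}

\subsection{Proof outline}

Suppose that $G$ is a $k$-expander of VC-dimension at most $d$. The $\varepsilon$-net theorem gives dominating sets of size $O(dL\lambda)$. Using these as branch sets would give a complete minor of order about $k/(d\lambda)$ at best, and connecting them costs further powers of $\lambda$. As $L$ need not be bounded, this is not enough.

Instead, we build each branch set in two parts. The first part is small but has a large neighbourhood. The second part meets the neighbourhoods of all the first parts. The cost of the second part is proportional to the logarithm of the number of sets it must meet, and this logarithm is where $\log t$ enters for general graphs. Bounded VC-dimension lets us choose the first parts so that only $(O(L))^d$ different sets have to be met, however large $t$ is. Sharing the work between the two parts saves a power of $L$, which absorbs all the powers of $\lambda$.

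We now make this precise. Fix $K\in\N$ so large that
\[
10^9C_0\bigl(\log_2(x+2)\bigr)^6\le Kx^{1/10}\ \text{ for all }x\ge1,
\qquad
C_{\ref{thm:DP}}^2\log^4x\le Kx\ \text{ for all }x\ge3.
\]
If $k=Kdt$, then every $k$-expander satisfies
\begin{equation}\label{eq:K}
10^9C_0\,dt\lambda^6\le kL^{1/10}.
\end{equation}

A \emph{seed} is a pair $(X,S)$ of sets of vertices such that $X$ is connected and every vertex of $S$ has a neighbour in $X$. We call $S$ the \emph{target} of the seed. Let $d,t\in\N$, let $k=Kdt$, and let $G$ be a $k$-expander with $n$ vertices. A \emph{seed system} in $G$ consists of an integer $M\ge kL^{3/10}/10$ and seeds $(X_1,S_1),\dots,(X_{2t},S_{2t})$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} the sets $X_i$ are pairwise disjoint, and $|X_i|\le 10^3C_0d\lambda^3n/M$ for every $i\in[2t]$;
\item\label{S2} $|S_i|=M$ for every $i\in[2t]$, and there are at most $2(3000L)^d$ distinct sets among $S_1,\dots,S_{2t}$; and
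\item\label{S3} for every $W\subseteq V(G)$ with $|W|\le kL^{1/10}n/(800M)$, at least $t$ indices $i\in[2t]$ satisfy $|S_i\setminus W|\ge M/2$.
\end{enumerate}
The lower bound on $M$ gives $n/M\le10L^{7/10}$, and so the bound in \ref{S3} satisfies
\begin{equation}\label{eq:tol}
\frac{kL^{1/10}n}{800M}\le\frac n{80}.
\end{equation}

The following lemmas are proved in Sections~\ref{sec:seeds} and~\ref{sec:minor}, respectively. Only the first uses the VC-dimension.

\begin{lem}\label{lem:seeds}
Let $d,t\in\N$ and $k=Kdt$. Every $k$-expander of VC-dimension at most $d$ with at most $kt$ vertices has a seed system.
\end{lem}

\begin{lem}\label{lem:minor}
Let $d,t\in\N$ and $k=Kdt$. Every $k$-expander with a seed system has a $K_t$ minor.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2KC_{\ref{thm:DP}}$ and $k=Kdt$. The statement is trivial for $t\le2$, so let $t\ge3$, and suppose that $G$ has no $K_t$ minor. By Theorem~\ref{thm:DP} applied with $2k$ in place of $k$, the graph $G$ has an induced subgraph of density at least $k$ with at most
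\[
C_{\ref{thm:DP}}^2\,t\log^4t\le Kt^2\le kt
\]
vertices. By Lemma~\ref{lem:expander}, this graph has an induced subgraph $G'$ that is a $k$-expander. As $G'$ has VC-dimension at most $d$, it has a seed system by Lemma~\ref{lem:seeds}. So it has a $K_t$ minor by Lemma~\ref{lem:minor}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Alekseev~\cite{Ale} and Bollob\'as and Thomason~\cite{BT} proved that a hereditary class omitting a bipartite, a co-bipartite and a split graph contains $2^{o(n^2)}$ graphs with vertex set $[n]$. We check that such a class has bounded VC-dimension.

Suppose not, and let $m\in\N$. Take a graph in the class with a shattered set $X$ of size $3m$, and let $X_0\subseteq X$ have size $m$. Each subset of $X_0$ equals $N(v)\cap X_0$ for at least $2^{2m}\ge2m$ vertices $v$. Hence we can choose $m$ distinct vertices outside $X_0$ with arbitrarily prescribed neighbourhoods in $X_0$. So the class contains at least $2^{m^2}$ graphs with vertex set $[2m]$ for every $m$, a contradiction. Part (a) now follows by applying Theorem~\ref{thm:main} to induced subgraphs.

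Complete graphs are both co-bipartite and split, so the ``if'' direction of (b) follows from (a). The ``only if'' direction follows from Lemma~\ref{lem:lower} below.
\end{proof}

\section{Expanders}\label{sec:exp}

In this section we prove Lemma~\ref{lem:expander}. We then show that large sets in an expander can still be joined by short paths after some vertices have been used.

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Let $f(x)=2-1/\log_2(x+2)$ for $x\ge0$. Then $f$ is increasing and $1\le f<2$. Choose a non-null induced subgraph $H$ of the given graph maximizing
\[
\varphi(H)=\frac{\rho(H)}{f(\v(H)/k)}.
\]
Let $n=\v(H)$. We have $\rho(H)\ge\varphi(H)\ge k/2$, and so $n>2\rho(H)\ge k$. Since $f$ is increasing, no non-null induced subgraph of $H$ has density greater than $\rho(H)$. Applying this to $H-v$ shows that every vertex $v$ of $H$ has degree at least $\rho(H)\ge k/2$.

Define $L,\lambda,\eta$ for $H$, and let $X\subseteq V(H)$ be non-empty with $|X|\le3n/5$. Let $A=X\cup N(X)$. If $|A|>2n/3$, then $|N(X)|>n/15\ge\eta|X|$, so we may assume that $|A|\le2n/3$. As $L\ge1$, we have $(L+2)/(2L/3+2)\ge9/8$, and so
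\[
f(L)-f(2L/3)\ge\frac{\log_2(9/8)}{\lambda^2}\ge\frac1{6\lambda^2}\ge\eta f(L).
\]
By the choice of $H$, it follows that $\rho(H[A])\le\varphi(H)f(2L/3)\le(1-\eta)\rho(H)$. Every edge of $H$ lies in $H[A]$ or in $H-X$. Therefore
\[
\rho(H)n\le(1-\eta)\rho(H)|A|+\rho(H)(n-|X|).
\]
This gives $|X|\le(1-\eta)|A|$, and hence $|N(X)|\ge\eta|A|\ge\eta|X|$.
\end{proof}

Let $G$ be a $k$-expander with $n$ vertices and let $U\subseteq V(G)$. A set $Z\subseteq V(G)\setminus U$ is \emph{$U$-thin} if $|Z|\le3n/5$ and $|N(Z)\setminus U|\le\eta|Z|/2$. A \emph{hull} of $U$ is a set $U\cup Z$, where $Z$ is an inclusion-wise maximal $U$-thin set. Hulls exist, because the empty set is $U$-thin.

\begin{lem}\label{lem:hull}
Let $G$ be a $k$-expander with $n$ vertices, let $U\subseteq V(G)$, and let $W$ be a hull of $U$. Then
\begin{enumerate}[label=\normalfont(\alph*)]
\item $|W|\le36\lambda^2|U|$;
\item if $|W|\le n/10$, then any two subsets of $V(G)\setminus W$, each of size at least $k/40$, are joined by a path in $G-W$ with at most $300\lambda^3$ vertices; and
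\item for every $U'\subseteq V(G)\setminus W$, some hull of $U\cup U'$ contains $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=W\setminus U$. We have $\eta|Z|\le|N(Z)|\le|U|+\eta|Z|/2$. Thus $|Z|\le2|U|/\eta$ and $|W|\le3|U|/\eta$, which is (a).

For (b), let $X\subseteq V(G)\setminus W$ be non-empty with $|X|\le n/2$. Then $|Z\cup X|\le3n/5$, so the maximality of $Z$ gives
\[
\frac\eta2(|Z|+|X|)<|N(Z\cup X)\setminus U|\le|N(Z)\setminus U|+|N(X)\setminus W|.
\]
Hence $|N(X)\setminus W|>\eta|X|/2$. So a ball in $G-W$ grows by a factor of at least $1+\eta/2\ge e^{\eta/4}$ at each step, until it has more than $n/2$ vertices. Since $\ln(20L)<3\lambda$, the ball of radius $r=\lceil144\lambda^3\rceil$ around a set of size at least $k/40$ has more than $n/2$ vertices. Two such balls intersect, which gives a path with at most $2r+1\le300\lambda^3$ vertices.

For (c), note that $Z$ is $(U\cup U')$-thin, so it lies in a maximal $(U\cup U')$-thin set.
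\end{proof}

\section{Blocks}\label{sec:blocks}

In this section we partition the graph into few parts, each of which contains many small sets dominating the same set of vertices. Grouping vertices with similar neighbourhoods is the idea behind the regularity lemmas for bounded VC-dimension of Lov\'asz and Szegedy~\cite{LS} and of Fox, Pach and Suk~\cite{FPS}. Those lemmas describe adjacency up to a small proportion of errors, while a complete minor allows no missing edge. Part (b) below has no exceptional vertices.

For a non-empty set $P\subseteq V(G)$, let $D(P)$ be the set of vertices of $G$ with at least $3|P|/4$ neighbours in $P$.

\begin{lem}\label{lem:blocks}
Let $d\in\N$ and $k\ge100$, and let $G$ be a graph of VC-dimension at most $d$ with $n=Lk\ge k$ vertices. Then $V(G)$ can be partitioned into at most $(3000L)^d$ non-empty sets, called \emph{blocks}, such that every block $P$ has the following properties.
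\begin{enumerate}[label=\normalfont(\alph*)]
\item $|N(u)\setminus D(P)|\le k/20$ for every $u\in P$.
\item If $W\subseteq V(G)$ satisfies $|P\cap W|\le|P|/4$, and $w\in D(P)$, then there exists $R\subseteq N(w)\setminus W$ with $|R|\le C_0d$ such that every vertex of $D(P)$ has a neighbour in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subseteq V(G)$ be maximal such that $|N(u)\mathbin{\triangle}N(v)|\ge k/100$ for all distinct $u,v\in A$. By Theorem~\ref{thm:packing},
\[
|A|\le e(d+1)(200eL)^d\le(3000L)^d.
\]
Assign each vertex $u$ to some $a\in A$ with $|N(u)\mathbin{\triangle}N(a)|<k/100$. The blocks are the sets of vertices assigned to the same element of $A$.

Let $P$ be the block of $a$. Each vertex of $N(a)\setminus D(P)$ lies in $N(a)\setminus N(u)$ for more than $|P|/4$ vertices $u\in P$. Thus
\[
|N(a)\setminus D(P)|\cdot\frac{|P|}4\le\sum_{u\in P}|N(a)\setminus N(u)|\le\frac{k|P|}{100}.
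\]
So $|N(u)\setminus D(P)|\le k/100+k/25=k/20$ for every $u\in P$, which proves (a).

For (b), let $Y=(P\cap N(w))\setminus W$. Then $|Y|\ge|P|/2$. Every vertex of $D(P)$ has at least $|Y|-|P|/4\ge|Y|/2$ neighbours in $Y$, so Theorem~\ref{thm:net} applied to $Y$ gives $R$.
\end{proof}

We say that a set $W$ \emph{spoils} a block $P$ if $|P\cap W|>|P|/4$. The blocks spoiled by $W$ contain at most $4|W|$ vertices in total.

\section{Finding the seeds}\label{sec:seeds}

In this section we prove Lemma~\ref{lem:seeds}. If many vertices have large degree, then a single star makes a seed. Otherwise we join several stars by short paths. In that case the targets are small enough to be swallowed by the vertices used later, so we also spread them evenly over the graph.

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
Let $G$ be as in the statement and let $n=\v(G)$, so that $L\le t$. Fix a partition into blocks as in Lemma~\ref{lem:blocks}. Call a vertex a \emph{hub} if its degree is at least $kL^{3/5}$.

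\vskip5pt
\noindent\textbf{Case 1:} There are at least $k/10$ hubs.

Let $M=\lceil kL^{3/5}/2\rceil$. If a block $P$ contains a hub, then $|D(P)|\ge kL^{3/5}-k/20\ge M$ by Lemma~\ref{lem:blocks}(a). For each such block, fix a set $S(P)\subseteq D(P)$ of size $M$.

We choose the seeds one at a time, with $|X_i|\le C_0d+1$. Let $U$ be the union of the sets $X_j$ chosen so far. By \eqref{eq:K}, we have $|U|\le4C_0dt\le k/100$. So the blocks spoiled by $U$ contain fewer than $k/10$ vertices, and some hub lies in a block $P$ that $U$ does not spoil. Choose $w\in D(P)\setminus U$, and apply Lemma~\ref{lem:blocks}(b) with $W=U$ to obtain $R$. We take $(\{w\}\cup R,S(P))$ as the next seed.

Conditions \ref{S1} and \ref{S2} are immediate. As $n/M\le2L^{2/5}$, every set $W$ as in \ref{S3} has size at most $kL^{1/2}/400\le M/2$, so \ref{S3} holds as well.

\vskip5pt
\noindent\textbf{Case 2:} There are fewer than $k/10$ hubs.

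Let
\[
M=\left\lceil\frac{kL^{3/10}}{10}\right\rceil\qquad\text{and}\qquad\mu=\left\lceil\frac{10tM}n\right\rceil.
\]
Then $M\le kL^{3/10}/5\le n/5$. Since $10tM/n\ge t/L\ge1$, we also have $\mu\le20tM/n$.

We choose $2t$ seeds one at a time, with the sets $X_i$ pairwise disjoint and
\begin{equation}\label{eq:seedsize}
|X_i|\le10^3C_0d\lambda^3L^{3/10}.
\end{equation}
Throughout, $U$ is the union of the sets $X_i$ chosen so far and $W$ is a hull of $U$. Each new set $X_i$ will be disjoint from the current $W$. By Lemma~\ref{lem:hull}(c), we can therefore update $W$ after each seed so that it only grows. By Lemma~\ref{lem:hull}(a), \eqref{eq:seedsize} and \eqref{eq:K}, we always have
\begin{equation}\label{eq:W}
|W|\le72000\,C_0dt\lambda^5L^{3/10}\le\frac{kL^{2/5}}{80}\le\frac n{10}.
\end{equation}

Call a block $P$ \emph{usable} if $W$ does not spoil $P$ and $|D(P)\setminus W|\ge k/40$. A block that stops being usable never becomes usable again. The seeds are chosen in rounds, and all seeds in one round have the same target.

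\vskip5pt
\noindent\emph{Choosing the target of a round.}
Let $F$ be the set of vertices lying in the targets of at least $\mu$ of the seeds chosen so far. Then $|F|\le2tM/\mu\le n/5$. We choose usable blocks $P_1,P_2,\dots$ until the union $D$ of the sets $D(P_j)$ satisfies $|D\setminus F|\ge M$.

Suppose that $|D\setminus F|<M$, and let $A=V(G)\setminus(W\cup F\cup D)$. Then
\[
|A|\ge n-\frac n{10}-\frac n5-\frac n5=\frac n2.
\]
As $\delta(G)\ge k/2$, there are at least $k|A|/2$ ordered pairs $(a,u)$ with $a\in A$ and $u\in N(a)$. In at most $k|A|/10$ of these pairs, $u$ is a hub. By \eqref{eq:W}, the number of pairs in which $u$ is not a hub and lies in a block spoiled by $W$ is at most
\[
4|W|\cdot kL^{3/5}\le\frac{kn}{20}\le\frac{k|A|}{10}.
\]
At least $3k|A|/10\ge3kn/20$ pairs remain. So some vertex $u$ has at least $3k/20$ neighbours in $A$ and lies in a block $P$ not spoiled by $W$. By Lemma~\ref{lem:blocks}(a), we have $|D(P)\cap A|\ge k/10$. In particular $P$ is usable, and we take it as the next block.

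Each block adds at least $k/10$ vertices to $D\setminus F$. So we stop with blocks $P_1,\dots,P_m$, where $m\le\lceil10M/k\rceil\le3L^{3/10}$. The target of the round is a set $S\subseteq D\setminus F$ of size $M$.

\vskip5pt
\noindent\emph{Choosing the seeds of a round.}
As long as $P_1,\dots,P_m$ are all usable, we obtain a new seed as follows. Let $Q_1$ be a path consisting of a single vertex $w_1\in D(P_1)\setminus W$. For $2\le j\le m$, Lemma~\ref{lem:hull}(b) gives a path $Q_j$ in $G-W$, with at most $300\lambda^3$ vertices, from $D(P_1)\setminus W$ to some $w_j\in D(P_j)\setminus W$. For each $j\in[m]$, apply Lemma~\ref{lem:blocks}(b) to $P_j$, $W$ and $w_j$ to obtain $R_j$. Let
\[
X=\bigcup_{j\in[m]}\bigl(V(Q_j)\cup R_j\bigr).
\]
The sets in this union may overlap. Each set $V(Q_j)\cup R_j$ is connected, and the first vertex of $Q_j$ lies in $D(P_1)$ and so has a neighbour in $R_1$. Thus $X$ is connected. Every vertex of $D$ has a neighbour in some $R_j$, so $(X,S)$ is a seed. The set $X$ is disjoint from $W$, and $|X|\le m(300\lambda^3+C_0d)$, which implies \eqref{eq:seedsize}. We then update $U$ and $W$.

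The round ends as soon as it has produced $\mu$ seeds, or one of $P_1,\dots,P_m$ stops being usable, or there are $2t$ seeds in total. Every round produces at least one seed, so the process terminates.

\vskip5pt
\noindent\emph{Verifying the conditions.}
Since $n/M\ge5L^{7/10}$, condition \ref{S1} follows from \eqref{eq:seedsize}.

At most $2t/\mu\le n/(5M)\le2L$ rounds produce $\mu$ seeds. Each block stops being usable at most once. Hence there are at most $2L+(3000L)^d+1\le2(3000L)^d$ rounds, which gives \ref{S2}.

A vertex in the target of a round lies in fewer than $\mu$ of the sets $S_i$ from earlier rounds. So every vertex lies in $S_i$ for at most $2\mu\le40tM/n$ indices $i$. If $W'\subseteq V(G)$ and $|W'|\le n/80$, then the number of indices $i$ with $|S_i\cap W'|>M/2$ is at most
\[
|W'|\cdot\frac{40tM}n\cdot\frac2M\le t.
\]
Together with \eqref{eq:tol}, this gives \ref{S3}.
\end{proof}

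\section{Building a minor from seeds}\label{sec:minor}

In this section we prove Lemma~\ref{lem:minor}. Each seed is extended by short paths that meet all the surviving targets. Building a branch set by hitting the neighbourhoods of the others is a familiar way to find minors in expanders; see~\cite{KN,KS}. What matters here is that, by \ref{S2}, the number of paths needed does not depend on $t$.

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Let $G$ be a $k$-expander with $n$ vertices, and let $M$ and $(X_i,S_i)_{i\in[2t]}$ form a seed system. We choose sets $Y_1,\dots,Y_{2t}$ in order, with
\begin{equation}\label{eq:Y}
|Y_i|\le8700\,d\lambda^4n/M.
\end{equation}
Throughout, $U$ is the union of $X_1,\dots,X_{2t}$ and the sets $Y_i$ chosen so far, and $W$ is a hull of $U$. Each $Y_i$ will be disjoint from the current $W$, so by Lemma~\ref{lem:hull}(c) we can arrange that $W$ only grows. By Lemma~\ref{lem:hull}(a), \ref{S1}, \eqref{eq:Y} and \eqref{eq:K}, we always have
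\begin{equation}\label{eq:W2}
|W|\le36\lambda^2\cdot2t\cdot9700\,C_0d\lambda^4\frac nM\le\frac{kL^{1/10}n}{800M}.
\end{equation}
By \eqref{eq:tol}, Lemma~\ref{lem:hull}(b) therefore applies at every step. Call an index $j\in[2t]$ \emph{live} if $|S_j\setminus W|\ge M/2$.

Suppose that $Y_1,\dots,Y_{i-1}$ have been chosen. If $i$ is not live, let $Y_i=\emptyset$. Otherwise we build $Y_i$ as a union of paths in $G-W$, keeping $W$ fixed while doing so. Let $\mc S$ be the family of distinct sets $S_j$, with $j$ live, that are not yet met by these paths. Suppose that $\mc S\ne\emptyset$, and let $B$ be the set of vertices outside $W$ lying in at least $|\mc S|M/(4n)$ members of $\mc S$. Then
\[
\frac{|\mc S|M}2\le\sum_{S\in\mc S}|S\setminus W|\le|B||\mc S|+\frac{|\mc S|M}4,
\]
so $|B|\ge M/4\ge k/40$. By Lemma~\ref{lem:hull}(b), there is a path in $G-W$ from $S_i\setminus W$ to $B$ with at most $300\lambda^3$ vertices. We add its vertices to $Y_i$. This multiplies $|\mc S|$ by at most $1-M/(4n)$.

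By \ref{S2}, initially $\ln|\mc S|\le d\ln(6000L)\le7d\lambda$. So $\mc S$ is empty after at most $28d\lambda n/M+1\le29d\lambda n/M$ paths, and \eqref{eq:Y} holds. Each path contains a vertex of $S_i$, which has a neighbour in $X_i$. Hence $X_i\cup Y_i$ is connected.

Let $I$ be the set of indices that are live at the end. By \ref{S3} and \eqref{eq:W2}, we have $|I|\ge t$. As $W$ only grows, the indices in $I$ were live throughout. The sets $X_i\cup Y_i$ for $i\in I$ are connected and pairwise disjoint. For distinct $i,j\in I$, the set $Y_i$ contains a vertex of $S_j$, and this vertex has a neighbour in $X_j$. So any $t$ of these sets form a model of $K_t$.
\end{proof}

\section{Tightness}\label{sec:tight}

In this section we examine how far the hypotheses and the conclusion of Theorem~\ref{thm:main} can be changed.

\subsection*{Removing the dependence on the VC-dimension}

The following lemma shows that the constant in front of $t$ must grow with $d$, even for bipartite graphs. It uses a blow-up of a small random graph, as in the constructions of Fox~\cite{Fox} and of Norin, Reed, Thomason and Wood~\cite{NRTW}.

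\begin{lem}\label{lem:lower}
There exists $c>0$ such that for every $d\in\N$ and every integer $t\ge2^{d+1}$, there is a bipartite graph $G$ of VC-dimension at most $d$ with $\delta(G)\ge ct\sqrt d$ and no $K_t$ minor.
\end{lem}

\begin{proof}
The graph $K_{t-2,t-2}$ has VC-dimension $1$, minimum degree at least $t/2$ and no $K_t$ minor. So by taking $c$ small, we may assume that $d$ is large. Let
\[
a=2^{d-1},\qquad m=\lfloor\sqrt d/2\rfloor,\qquad r=\lceil a/m^2\rceil.
\]
Let $J$ be a random bipartite graph with two parts of size $a$, in which each possible edge is present independently with probability $1/2$.

There are at most $2^{dmr}$ families of $r$ pairwise disjoint non-empty subsets of $V(J)$, each of size at most $m$. Two members of such a family have no edge between them with probability at least $2^{-m^2}\ge2^{-d/4}$, independently for different pairs. So the expected number of these families with an edge between every two members is at most
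\[
\exp\left(dmr-2^{-d/4}\binom r2\right).
\]
This tends to $0$ as $d\to\infty$, since $r\ge2^{d+1}/d$. By the Chernoff bound, $\delta(J)\ge a/3$ with probability tending to $1$. Fix $J$ with $\delta(J)\ge a/3$ and with no such family.

Let $s=\lfloor tm/(4a)\rfloor\ge1$. Form $G$ by replacing each vertex of $J$ with an independent set of size $s$ and each edge with a complete bipartite graph. Then $G$ is bipartite, it has $n=2as$ vertices, and $\delta(G)\ge as/3\ge tm/24$. Its vertices have at most $2^d$ distinct neighbourhoods, so its VC-dimension is at most $d$.

Suppose that $G$ contains a model of $K_t$. As $t\ge2n/m$, at least $n/m$ branch sets have at most $m$ vertices. The image in $J$ of one such branch set meets the images of at most $ms$ branch sets, including itself. So we can greedily choose at least $n/(m^2s)=2a/m^2\ge r$ of them with pairwise disjoint images. Every two of these images are joined by an edge of $J$, contrary to the choice of $J$.
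\end{proof}

The lemma leaves a gap between $\sqrt d$ and $d$.

\begin{que}
Is every graph of VC-dimension at most $d$ with no $K_t$ minor $O(t\sqrt d)$-degenerate?
\end{que}

\subsection*{Removing the bound on the clique number}

Bounded VC-dimension is not necessary for a class to be linearly degenerate. Split graphs have unbounded VC-dimension, but they are chordal, so those with no $K_t$ minor are $(t-2)$-degenerate. By Lemma~\ref{lem:lower}, every linearly degenerate class omits a bipartite graph, and we know of no other obstruction. A positive answer to the following question would extend Corollary~\ref{cor:classes}(b) to all hereditary classes and so settle Question~\ref{que:main}.

\begin{que}
Is the class of graphs with no induced subgraph isomorphic to $F$ linearly degenerate for every bipartite graph $F$?
\end{que}

\end{document}
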